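\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint,a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\Ric{{\mathrm{Ric}}}
\def\Vol{{\mathrm{Vol}}}
\def\eps{\varepsilon}

\title[Non--gradient conformal solitons with $\Ric\geq0$]{The global structure of non--gradient conformal solitons with nonnegative Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the gradient assumption from the classification, due to Catino, Mantegazza and Mazzieri, of conformal solitons with nonnegative Ricci tensor. A complete manifold of dimension $n\geq3$ with $\Ric\geq0$ is conformally equivalent to $\SS^n$ or $\RR^n$, or it is a round cylinder, or else all its conformal vector fields, complete or not, are Killing for a single conformal metric. This follows from a classification valid on every conformally parabolic manifold. We also prove that a complete steady or expanding Yamabe soliton with $\Ric\geq0$ is either Ricci flat or a rotationally symmetric gradient soliton.
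\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C18, 53C21, 53C24, 53C25}

\section{Introduction}

We call a connected Riemannian manifold $(M^n,g)$, $n\geq3$, a {\em conformal soliton} if it carries a conformal vector field $X\not\equiv0$, that is, a solution of
\begin{equation}\label{sol}
\tfrac12\,\mathcal L_Xg\,=\,\varphi\,g\,,
\end{equation}
where necessarily $\varphi=\operatorname{div}X/n$. The choice $X=\nabla f$ gives the {\em conformal gradient solitons}, $\nabla^2f=\varphi\,g$. The field $X$ is {\em essential} if it is not Killing for any metric conformal to $g$.

Complete conformal gradient solitons were classified by Tashiro~\cite{tashiro}. Catino, Mantegazza and Mazzieri~\cite[Theorem~1.1]{cmm} simplified his proof and showed that, when $\Ric\geq0$, such a soliton is a product $\RR\times N^{n-1}$ or is conformally equivalent to $\RR^n$ or $\SS^n$. Their argument, like the further results of Cao, Sun and Zhang~\cite{csz} and Maeta~\cite{maeta1,maeta3}, rests on the warped product structure provided by the potential $f$.

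Without a potential there is no such structure, and the closest results that we know are the following two. By the theorem of Ferrand~\cite{ferrand} and Schoen~\cite{schoen} (see also Obata~\cite{obata} for compact manifolds), the conformal group of a manifold not conformally equivalent to $\SS^n$ or $\RR^n$ acts properly and preserves a conformal metric. This concerns only {\em complete} vector fields, and completeness of $X$ does not follow from that of $g$, even on $\RR^n$. For incomplete fields, Frances~\cite{frances} proved a local result: near a zero, either $X$ is Killing for a conformal metric or $g$ is conformally flat.

Here we give a global classification with no assumption on $X$, and we weaken the curvature hypothesis as well. Recall that $(M^n,g)$ is {\em conformally parabolic} if there are $\chi_j\in C_c^\infty(M)$ with $0\leq\chi_j\leq1$ such that
\begin{equation}\label{par}
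\chi_j=1\ \hbox{ on any given compact set for $j$ large,}\qquad \int_M|\nabla\chi_j|^n\,dV_g\longrightarrow0\,.
\end{equation}
This condition is conformally invariant. It holds if $g$ is complete and $\Vol(B_r)=O(r^n\log^{n-1}r)$, because a cutoff which is affine in $\log\log r$ between the values $j$ and $2j$ has energy $O(j^{1-n})$. In particular, it holds if $g$ is complete and $\Ric\geq0$.

\begin{teo}\label{main}
Let $(M^n,g)$, $n\geq3$, be a conformally parabolic conformal soliton. Then $(M^n,g)$ is conformally equivalent to $(\widehat M\setminus K,\widehat g)$, where $(\widehat M,\widehat g)$ is a connected, complete Riemannian manifold and $K$ is a closed set of zero $n$--capacity. Every conformal vector field of $M$ extends to a complete conformal vector field of $\widehat M$, and exactly one of the cases {\rm(1)} and {\rm(2)} occurs.
\begin{itemize}
\item[(1)] All the conformal vector fields of $M$ are Killing for $\widehat g$.
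\smallskip
\item[(1')] In this case, if $g$ is complete with $\Ric\geq0$, then either $K$ is empty, or $K$ is one point and $\widehat M$ is compact.
\smallskip
\item[(2)] $(\widehat M,\widehat g)$ is the round sphere $\SS^n$.
\smallskip
\item[(2')] In this case, if $g$ is complete with $\Ric\geq0$, then $(M^n,g)$ is globally conformally equivalent to $\SS^n$ or to $\RR^n$, or it is {\em isometric} to a round cylinder $\RR\times\SS^{n-1}$ of some radius.
\end{itemize}
\end{teo}

Thus a complete manifold with $\Ric\geq0$ has an essential conformal vector field if and only if it appears in (2'). Remark~\ref{gradient} shows how to recover the trichotomy of~\cite{cmm}. Remark~\ref{sharp} shows that the bound $n\geq3$ and the exponent of the logarithm in the volume condition are optimal.

Theorem~\ref{main} is proved in Section~\ref{s_proof}. Section~\ref{s_yamabe} deals with Yamabe solitons, for which $\varphi=R-\lambda$ with $\lambda$ constant. We show that a complete one with $\Ric\geq0$ and $R\geq\lambda$ either has $R\equiv\lambda$ or is a rotationally symmetric gradient soliton (Theorem~\ref{teoY}). The inequality $R\geq\lambda$ is automatic for steady and expanding solitons. For shrinking solitons with $R<\lambda$ somewhere we obtain only Theorem~\ref{main}, and we do not know whether they must be gradient.

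\section{Proof of Theorem~\ref{main}}\label{s_proof}

We will enlarge $M$ until all its conformal vector fields are complete. The model for this is Zorich's global homeomorphism theorem on conformally parabolic manifolds~\cite{zorich,hp}, which also requires $n\geq3$ and produces an omitted set of zero capacity. We begin with a standard observation.

\begin{lem}\label{ext}
Let $M$ be a conformally parabolic open subset of a connected Riemannian manifold $M'$. Then $M'$ is conformally parabolic, $K=M'\setminus M$ has zero $n$--capacity and Hausdorff dimension zero, and every conformal vector field of $M$ extends uniquely to one of $M'$.
\end{lem}

\begin{proof}
Extend the functions in~\eqref{par} by zero. They equal $1$ on a fixed ball, so $\chi_j\to1$ in $W^{1,n}_{loc}(M')$ by the Poincar\'e inequality. Hence $\eta(1-\chi_j)\to0$ in $W^{1,n}$ for every cutoff $\eta\in C_c^\infty(M')$. The functions $\chi_j+\eta(1-\chi_j)$ show that $M'$ is conformally parabolic. Since $\eta(1-\chi_j)=\eta$ near $K$, this set has zero $n$--capacity, and so it has dimension zero~\cite[Chapter~2]{hkm}.

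For $n\geq3$, the map $X\mapsto(X,dX^\flat,\varphi,d\varphi)$ sends conformal fields to parallel sections of a linear connection, which is smooth on all of $M'$ (conformal Killing transport~\cite{geroch}). In a coordinate ball, fix $x_0\notin K$ and transport the data of $X$ at $x_0$ along the segments issuing from $x_0$. This gives a smooth field which agrees with $X$ at $x$ whenever $[x_0,x]\cap K=\emptyset$. Such points are dense, as $K$ has dimension zero. So $X$ has a unique smooth extension, which is conformal by continuity.
\end{proof}

Let now $X\not\equiv0$ be a conformal field on a conformally parabolic manifold $M$. Let $\phi_t:D_t\to D_{-t}$ be its maximal local flow and put $D=\bigcap_{t\in\RR}D_t$. Coordinate balls are always taken relatively compact in their chart. For such a ball $U$ and a function $G\geq0$ we have
\begin{equation}\label{segment}
\int_U\int_U\int_0^1G\big(x+\sigma(y-x)\big)\,d\sigma\,dx\,dy\,\leq\,2^n|U|\int_UG\,dx\,,
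\end{equation}
as one sees by integrating first in $x$ for $\sigma\leq1/2$, and first in $y$ otherwise. The next lemma is the key step.

\begin{lem}\label{key}
For almost every pair $(x,y)$ of points of a coordinate ball $U$, the whole segment $[x,y]$ lies in $D$.
\end{lem}

\begin{proof}
Passing to a subsequence, assume $\|\nabla\chi_j\|_{L^n}\leq2^{-j}$. Then $h=\sum_{j\geq1}(1-\chi_j)$ is smooth, nonnegative and proper, and $\int_M|\nabla h|^n\leq1$. Since $\phi_t$ is conformal and injective, $\int_{D_t}|\nabla(h\circ\phi_t)|^n\leq1$ as well. Therefore the functions
$$
G_\tau\,=\,\int_0^\tau{\bf 1}_{D_t}\,|\nabla(h\circ\phi_t)|^n\,dt\,,\qquad\tau=1,2,\dots,
$$
are integrable on $M$. By~\eqref{segment}, for almost every $(x,y)$ they are all integrable on $[x,y]$. Fix such a pair.

The forward existence time of the orbits is positive and lower semicontinuous, so it attains a minimum $T>0$ on $[x,y]$. Suppose that $T<\infty$. The function
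$$
H(\sigma,t)\,=\,(h\circ\phi_t)\big(x+\sigma(y-x)\big)
$$
is smooth on the rectangle $[0,1]\times[0,T)$, with $\partial_\sigma H=d(h\circ\phi_t)(y-x)$ and $\partial_tH=d(h\circ\phi_t)(X)$. Thus $\nabla H$ belongs to $L^n$ of the rectangle. Since $n>2$, Morrey's inequality shows that $H$ is bounded. But an orbit with existence time $T$ leaves every compact set as $t\to T$, and $h$ is proper. This contradiction gives $T=\infty$. The same argument applies to $-X$.
\end{proof}

\begin{lem}\label{one}
$M$ embeds conformally as an open subset of a connected Riemannian manifold $M'$ on which $X$ extends to a complete conformal vector field.
\end{lem}

\begin{proof}
Let $Z$ be the zero set of $X$. On $N=M\setminus Z$ the field $X$ is Killing for the metric $|X|^{-2}g$. Let $d$ be the associated distance, set equal to $+\infty$ between different components, and let $\overline N$ be the metric completion. Being locally compact, $N$ is open in $\overline N$. By Lemma~\ref{key}, the invariant set $N\cap D$ is dense in $N$.

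We claim that $\phi_t$ preserves $d$ on $N\cap D_t$. A curve in $N$ with endpoints in $D_t$ can be approximated, together with its length, by a polygon with the same endpoints, with vertices in $D_t$, and with each side a segment in a coordinate ball of $N$. Replace each side $[x,y]$ by $[x,x']\cup[x',y']\cup[y',y]$, where $[x',y']\subset D$ and $x',y'$ are close to $x,y$. As $D_t$ is open, we get a curve in $N\cap D_t$ of nearly the same length, to which $\phi_t$ can be applied. So $\phi_t$ does not increase $d$. The same holds for $\phi_{-t}$, and the claim follows.

Hence $\phi_t$ extends to an isometry $\overline\phi_t$ of $\overline N$. These isometries form a one--parameter group, because they do so on $N\cap D$. On the open set
$$
N'\,=\,\bigcup_{t\in\RR}\overline\phi_t(N)\,\subset\,\overline N
$$
we use the maps $\overline\phi_t|_N$ as parametrizations. The transition maps preserve the distance between open subsets of $N$, so they are smooth isometries by the Myers--Steenrod theorem. Thus the separable metric space $N'$ is a Riemannian manifold containing $N$. In each parametrization $\overline\phi_t$ is given, locally and for small $t$, by the flow of $X$. So it is generated by a complete Killing field which extends $X$.

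Let $M'$ be obtained by gluing $M$ and $N'$ along $N$. If $M'$ were not Hausdorff, a sequence in $N$ would converge both in $N'$ and, in $M$, to a point $z\in Z$. Since $|X|\leq C\operatorname{dist}_g(\cdot,z)$ near $z$, the function $\log\min\{\operatorname{dist}_g(\cdot,z),\eps\}$ is $d$--Lipschitz for small $\eps$. It cannot tend to $-\infty$ along a $d$--Cauchy sequence. Hence $M'$ is a manifold, and it is connected because $M$ is dense in it. The two conformal structures and the two vector fields agree on $N$. The resulting field is complete, since it is complete on $N'$ and vanishes on $Z=M'\setminus N'$.
\end{proof}

The conformal vector fields of $M$ form a finite--dimensional Lie algebra, with a basis $X_1,\dots,X_m$. Using Lemmas~\ref{ext} and~\ref{one} alternately, we construct open conformal embeddings
$$
M=M_0\subset M_1\subset M_2\subset\cdots
$$
of connected, conformally parabolic manifolds such that $X_i$ is complete on $M_j$ whenever $j\geq1$ and $j\equiv i\pmod m$. The increasing union $M_\infty$ is a connected, Hausdorff, second countable manifold with a conformal structure. Each $X_i$ is complete on it, because every point lies in some $M_j$ on which $X_i$ is complete. A finite--dimensional Lie algebra generated by complete vector fields consists of complete vector fields~\cite{palais}. So every conformal field of $M$ extends to a complete one on $M_\infty$.

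\medskip

{\bf Case 1: $M_\infty$ is not conformally equivalent to $\SS^n$ or $\RR^n$.} Put $\widehat M=M_\infty$. By the theorem of Ferrand and Schoen, the conformal group acts properly and preserves a conformal metric $\widehat g$, for which all our fields are then Killing. If $\widehat g$ is incomplete, let $\delta(x)$ be the supremum of the radii of compact closed balls centered at $x$. This function is positive, continuous and invariant. The action being proper, an invariant partition of unity gives a smooth invariant $\omega\geq1/\delta$. We replace $\widehat g$ by the invariant metric $\omega^2\widehat g$, which is complete by~\cite{no}.

\medskip

{\bf Case 2: $M_\infty$ is conformally equivalent to $\SS^n$ or $\RR^n$.} Put $\widehat M=\SS^n$. The conformal fields of $M$ extend to $\SS^n$ by Lemma~\ref{ext}. Conclusion (1) fails here: the value of $\varphi$ at a zero of $X$ is conformally invariant, so a dilation field centered at a point of $M$ is essential.

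In both cases $K=\widehat M\setminus M$ has zero $n$--capacity, again by Lemma~\ref{ext}.

\medskip

{\bf Cases 1' and 2': $g$ is complete and $\Ric\geq0$.} By the Cheeger--Gromoll splitting theorem, $M$ has at most two ends, and if it has two it is isometric to $\RR\times N^{n-1}$ with $N$ compact. Since $K$ has dimension zero, each of its points is the center of arbitrarily small coordinate balls whose boundary misses $K$. Every such ball contains an end of $M$. So $K$ has at most two points, each accounting for one end, and there is a further end if $\widehat M$ is noncompact.

Suppose that $K\neq\emptyset$ and $M$ has two ends. The translations of $\RR\times N$, in a suitable direction, make all points of $M$ converge to the same point of $K$. They are therefore not isometries of $\widehat g$, and we are not in Case~1. This proves (1').

In Case~2, $M$ is conformally the sphere minus at most two points. If two points are missing, then $M=\RR\times N$ is simply connected and locally conformally flat. So $N$ is compact, simply connected and of constant curvature, that is, a round sphere. This proves (2') and the theorem. \qed

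\begin{rem}\label{gradient}
Let $g$ be complete with $\Ric\geq0$ and let $X=\nabla f\not\equiv0$ be conformal, so that $\nabla X=\varphi\,\mathrm{Id}$. In Case~1 we have $\varphi=0$ at every zero of $X$. A nontrivial Killing field cannot vanish together with its derivative, so $X$ has no zeros. As in~\cite{cmm}, $|X|$ is then positive and concave along the geodesics tangent to $X$, so $X$ is parallel and $M=\RR\times N^{n-1}$. Together with (2'), this is the trichotomy of~\cite{cmm}.
\end{rem}

\begin{rem}\label{sharp}
The following examples show that the theorem is sharp.

(a) A metric $dr^2+\psi(r)^2g^{\SS^{n-1}}$ on $\RR^n$ with $\psi=r\log^{1+\eps}r$ for large $r$ is complete and has $\Vol(B_r)=O(r^n\log^{(n-1)(1+\eps)}r)$. It is conformal to a Euclidean ball. So it has essential fields and, by Liouville's theorem, it does not satisfy (2).

(b) Without parabolicity, an essential field does not even force local conformal flatness. Write $x=(t,y)\in\RR\times\RR^{n-1}$, and let $g'$ be a nonflat metric on $\RR^{n-1}$ which is Euclidean for $|y|\geq1$. Glue the conformal structure of $dt^2+g'$ on $\{|t|<1\}$ to the standard one on $\{|x|>3\}\cup\{\infty\}$. The conformal field $\partial_t$ vanishes to second order at $\infty$, so it is essential.

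(c) For $n=2$, the conformal field $z^3\partial_z$ on $\mathbb C$ has no complete extension.

(d) The quotient $(\RR\times\SS^{n-1})/\pm$ is conformal to $\RR\mathbb P^n$ minus a point, so the puncture in (1') occurs. Also, $\widehat g$ cannot be replaced by $g$ in (1), as small conformal perturbations of the round $\RR\mathbb P^n$ show.
\end{rem}

\section{Classification of Yamabe Solitons with Nonnegative Ricci Tensor}\label{s_yamabe}

Theorem~\ref{main} holds for every $\varphi$, so it covers the non--gradient versions of all the Yamabe--type solitons of~\cite{cmm}. More can be said for {\em Yamabe solitons}, defined by
\begin{equation}\label{Ysol}
\tfrac12\,\mathcal L_Xg\,=\,(R-\lambda)\,g\,,
\end{equation}
and called shrinking, steady or expanding according as $\lambda$ is positive, zero or negative.

\begin{teo}\label{teoY}
Let $(M^n,g)$, $n\geq3$, be a complete Yamabe soliton with $\Ric\geq0$. If $\lambda>0$, assume also that $R\geq\lambda$. Then
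\begin{itemize}
\item[(1)] either $R\equiv\lambda$ and $X$ is Killing;
\smallskip
\item[(2)] or $(M^n,g)$ is rotationally symmetric and globally conformally equivalent to $\RR^n$, and $X$ is the sum of a gradient field and a Killing field.
\end{itemize}
\end{teo}

\begin{cor}
A complete steady or expanding Yamabe soliton with $\Ric\geq0$ and $\Ric\not\equiv0$ is a rotationally symmetric gradient soliton, globally conformally equivalent to $\RR^n$.
\end{cor}

For gradient solitons, rotational symmetry was obtained under various hypotheses in~\cite{ds,cmm,csz,maeta2}, and Maeta~\cite{maeta3} has now classified all the complete ones. Daskalopoulos and Sesum~\cite{ds} also showed that an eternal, locally conformally flat Yamabe flow with bounded curvature and $\Ric>0$ is a gradient steady soliton if $R$ attains its maximum. Other results on non--gradient solitons assume, for example, $X(R)=0$ or a harmonic Weyl tensor~\cite{ps}. Theorem~\ref{teoY} needs no potential, no upper curvature bound and no condition on the Weyl tensor.

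We put $p=\frac{n+2}{n-2}$, $a=\frac{4(n-1)}{n-2}$ and $L=-a\Delta+R$, so that $v^{4/(n-2)}g$ has scalar curvature $v^{-p}Lv$. We will often use the formula
\begin{equation}\label{ricci}
\Ric_{e^{2u}g_0}=\Ric_{g_0}-(n-2)\big(\nabla^2u-du\otimes du\big)-\big(\Delta u+(n-2)|\nabla u|^2\big)g_0\,.
\end{equation}

\subsection{Two Auxiliary Results}
The first is a case of an estimate of Heinonen and Koskela~\cite[Theorem~5.9]{hk}. We recall its proof.

\begin{lem}\label{loewner}
On a complete manifold with $\Ric\geq0$, let $\chi\geq0$ be a Lipschitz function on a ball $B_{3r}$, vanishing on a curve $\gamma\subset B_r$ of diameter at least $r/4$. Then
$$
\fint_{B_r}\chi\,\leq\,C(n)\,r\Big(\fint_{B_{3r}}|\nabla\chi|^n\Big)^{1/n}.
$$
\end{lem}

\begin{proof}
Call $\alpha$ the left side. For $x\in\gamma$ and $j\geq0$, let $B^j$ be the ball of center $x$ and radius $2^{1-j}r$, so that $B_r\subset B^0\subset B_{3r}$. The averages of $\chi$ on $B^j$ tend to zero. We telescope them, using the Bishop--Gromov theorem and Buser's inequality $\fint_B|\chi-\chi_B|\leq C\operatorname{rad}(B)\fint_B|\nabla\chi|$ from~\cite{buser}. This gives
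$$
\alpha\,\leq\,C\,r\,\Vol(B_r)^{-1/n}\sum_{j\geq0}\Big(\int_{B^j}|\nabla\chi|^n\Big)^{1/n}.
$$
So for each $x$ some $B^j$ satisfies $\int_{B^j}|\nabla\chi|^n\geq c\,2^{-j}\alpha^nr^{-n}\Vol(B_r)$. Among these balls choose a disjoint family whose fivefold dilates cover $\gamma$. Their radii add up to at least $r/40$, and summing gives the result.
\end{proof}

The second exploits the link between Ricci curvature and the $n$--Laplacian, which Ma and Qing~\cite{mq} used on $\RR^n$.

\begin{lem}\label{pl}
Let $(M^n,g_0)$ be complete and Ricci flat, and let $e^{2u}g_0$ have nonnegative Ricci tensor. If $u\geq0$ on an unbounded curve, then $u\geq0$ on $M$.
\end{lem}

\begin{proof}
We work with $g_0$, and measure $r$ from the initial point of the curve. The trace of~\eqref{ricci} shows that $u$ and $e^{(n-2)u/2}$ are superharmonic. Evaluating~\eqref{ricci} on $\nabla u$ gives $\operatorname{div}(|\nabla u|^{n-2}\nabla u)\leq0$. By Laplacian comparison, $r^{2-n}$ is subharmonic for $r>0$. So $e^{(n-2)u/2}\geq c\,r^{2-n}$ for $r\geq1$, by the maximum principle.

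If the conclusion fails, $\mu(r)=-\inf_{B_r}u$ is nondecreasing, eventually positive and $O(\log r)$. Thus $\mu(4r)/\mu(8r)\to1$ along a sequence of radii tending to infinity. On $B_{8r}$ the function $\psi=\min\{1,1+u/\mu(8r)\}$ is weakly superharmonic and $n$--superharmonic, and it is positive by the strong maximum principle. The weak Harnack inequality for positive superharmonic functions, whose constant depends only on $n$ when $\Ric\geq0$ (see~\cite{sc}), gives along our sequence
$$
\fint_{B_{4r}}\psi\,\leq\,C\inf_{B_{4r}}\psi\,\longrightarrow\,0\,.
$$
Let $\eta$ be a standard cutoff between $B_{3r}$ and $B_{4r}$. Testing the $n$--superharmonicity with $\eta^n/\psi$ and using H\"older's inequality, we find
$$
\int\eta^n\psi^{-2}|\nabla\psi|^n\,\leq\,n^n\int\psi^{n-2}|\nabla\eta|^n\,.
$$
Since $\psi\leq1$, it follows that $r^n\fint_{B_{3r}}|\nabla\psi|^n\to0$. As $1-\psi$ vanishes on the curve, Lemma~\ref{loewner} gives $\fint_{B_r}\psi\to1$. By volume doubling, this contradicts $\fint_{B_{4r}}\psi\to0$.
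\end{proof}

\subsection{Conformal Equivalence with $\RR^n$}
We begin the proof of Theorem~\ref{teoY}. In all cases $\varphi=R-\lambda\geq0$. The identity $X(R)=-2R\varphi-2(n-1)\Delta\varphi$, valid for every conformal field, becomes
$$
(n-1)\Delta\varphi+\tfrac12X(\varphi)=-R\varphi\leq0\,.
$$
By the strong maximum principle, either $\varphi\equiv0$, which is (1), or $\varphi>0$. We assume the latter.

\medskip

{\bf Step 1: $X$ is complete.} Since $X(|X|^2)=2\varphi|X|^2\geq0$, backward orbits have bounded speed and exist for all time. So the flow $\phi_t$ on the manifold $\widehat M$ of Theorem~\ref{main} satisfies $\phi_{-t}(M)\subset M$, that is, $\phi_t(K)\subset K$, for $t\geq0$. By (1') and (2'), $K$ is finite. Hence it is fixed by the flow, and $X$ is complete on $M$.

\medskip

{\bf Step 2: $g$ is conformal to a Ricci flat metric $g_0$.} Write $\phi_{-t}^*g=v_t^{4/(n-2)}g$ for $t\geq0$. By~\eqref{Ysol}, $v_t$ decreases strictly from $v_0=1$, and
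\begin{equation}\label{flow}
0\,\leq\,Lv_t\,=\,\lambda v_t^p-\tfrac2{n+2}\,\partial_tv_t^p\,.
\end{equation}
Fix a coordinate ball $B$ and put $\nu_t=\inf_Bv_t$. By the weak Harnack inequality~\cite[Theorem~8.18]{gt}, on every relatively compact domain $\Omega$ we have, uniformly in $t$,
\begin{equation}\label{harnack}
\inf_\Omega v_t\geq c\,\nu_t\,,\qquad\|v_t\|_{L^q(\Omega)}\leq C_q\,\nu_t\quad\hbox{for }1\leq q<\tfrac n{n-2}\,.
\end{equation}

We first show that $\nu_t\to0$ if $\lambda>0$. Otherwise $v_t$ decreases to a function $v<1$ which is locally bounded away from zero. Integrating~\eqref{flow} over $[t,t+1]$ and letting $t\to\infty$ gives $Lv=\lambda v^p$ weakly. So $g_*=v^{4/(n-2)}g$ is a smooth metric of scalar curvature $\lambda$. The function $V=1/v>1$ satisfies
$$
-a\Delta_{g_*}V=RV^p-\lambda V\geq\lambda(p-1)(V-1)\,.
$$
The positive supersolution $V-1$ yields the inequality $\int\chi^2\leq C\int|\nabla\chi|^2$ on $(M,g_*)$, for compactly supported $\chi$. Applied to $\chi_j^{n/2}$, it gives $\int\chi_j^n\leq C\int|\nabla\chi_j|^n$ by H\"older's inequality. This contradicts~\eqref{par}.

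Next we claim that, for any $\lambda$ and any nonzero cutoff $\eta\geq0$,
$$
\liminf_{t\to\infty}\ \nu_t^{-1}\int\eta\,Lv_t\,=\,0\,.
$$
Let $q=\frac n{n-1}$ and $y(t)=\int\eta\,v_t^p>0$. Since $v_t\leq1$, we have $y\leq C\nu_t^q$ by~\eqref{harnack}. If $\int\eta\,Lv_t\geq\eps\nu_t$ for all large $t$, then eventually
$$
-\tfrac2{n+2}\,y'\,\geq\,\eps\nu_t-\lambda y\,\geq\,\tfrac\eps2\,\nu_t\,\geq\,c\,y^{1/q}\,,
$$
where we used $\nu_t\to0$ if $\lambda>0$. Then $y$ would vanish in finite time, which proves the claim.

We can therefore choose times $t_k$ such that $z_k=v_{t_k}/\nu_{t_k}$ satisfies $Lz_k\to0$ in $L^1_{loc}$. As $z_k$ and $\Delta z_k$ are bounded in $L^1_{loc}$, the $z_k$ are bounded in $W^{1,1}_{loc}$. By~\eqref{harnack}, a subsequence converges in $L^q_{loc}$, for all $q<\frac n{n-2}$, to a positive solution of $Lz=0$, which is smooth. Put $g_k=z_k^{4/(n-2)}g$ and $g_0=z^{4/(n-2)}g$. Each $g_k$ is isometric to a constant multiple of $g$, so it is complete with $\Ric\geq0$. Hence
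$$
|\Ric_{g_k}|_g\,\leq\,\operatorname{tr}_g\Ric_{g_k}\,=\,\frac{Lz_k}{z_k}\,=\,R-a\big(\Delta\log z_k+|\nabla\log z_k|^2\big)\,\longrightarrow\,0\quad\hbox{in }L^1_{loc}\,.
$$
Since $\log z_k\to\log z$ in $L^1_{loc}$ and $Lz=0$, this also gives $\int\eta|\nabla\log z_k|^2\to\int\eta|\nabla\log z|^2$ for every cutoff $\eta$. So $\log z_k\to\log z$ strongly in $W^{1,2}_{loc}$. By~\eqref{ricci}, $\Ric_{g_k}\to\Ric_{g_0}$ as distributions, and thus $\Ric_{g_0}=0$.

\medskip

{\bf Step 3: $g_0$ is complete.} The length densities $z_k^{2/(n-2)}$ converge in $L^1_{loc}$. Applying~\eqref{segment} to them, we find $x_k\in B$ such that $d_k=\operatorname{dist}_{g_k}(x_k,\cdot)$ is bounded in $L^1(B)$. As $|\nabla d_k|_g\leq z_k^{2/(n-2)}$, a subsequence converges almost everywhere and in $L^1_{loc}$ to a function $d$ with $|\nabla d|_g\leq z^{2/(n-2)}$. So $d$ is $1$--Lipschitz for $g_0$.

Suppose that $g_0$ is incomplete, and let $\gamma$ be a divergent curve of finite $g_0$--length. Fix $\rho$ with $d<\rho$ on $B\cup\gamma$. Take $j$ with $\chi_j=1$ on $B$, and let $\Omega$ be the component of $M\setminus\operatorname{supp}\chi_j$ containing the tail of $\gamma$. For $k$ large, $d_k<\rho$ at some point of $\Omega$ and on a subset of $B$ of at least half its volume. Since $g_k$ is complete, $\Omega$ is $g_k$--unbounded. So $\Omega\cap\{d_k<2\rho\}$ contains a curve of $g_k$--diameter at least $\rho/2$. Using $z_k\geq1$ on $B$, Lemma~\ref{loewner} for $g_k$, and Bishop's inequality, we obtain
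$$
\tfrac12\Vol_g(B)\,\leq\,\int_{\{d_k<2\rho\}}\chi_j\,dV_{g_k}\,\leq\,C(n)\,\rho^n\Big(\int_M|\nabla\chi_j|^n\,dV_g\Big)^{1/n}.
$$
As $\rho$ does not depend on $j$, this contradicts~\eqref{par}.

\medskip

{\bf Step 4: $g_0$ is Euclidean.} Write $g=e^{2u}g_0$, with $g_0$ scaled so that $u$ vanishes at some point $o$. If $X$ were Killing for $g_0$, then $X(u)=\varphi>0$. The forward orbit of $o$ would be unbounded, with $u\geq0$ on it. By Lemma~\ref{pl}, $o$ would be a minimum point of $u$, contradicting $X(u)>0$.

So $\frac12\mathcal L_Xg_0=\varphi_0\,g_0$ with $\varphi_0\not\equiv0$. From $0=\mathcal L_X\Ric_{g_0}=-(n-2)\nabla^2\varphi_0-(\Delta\varphi_0)g_0$ we get $\nabla^2\varphi_0=0$. If $\varphi_0$ is constant, $X$ is a non--Killing homothetic field of $g_0$. Otherwise $[\nabla\varphi_0,X]$ is one, with factor $|\nabla\varphi_0|^2$. A complete manifold with such a field is Euclidean (see~\cite{tashiro}): the flow contracts it to a fixed point, so it is flat and simply connected. Finally, complete conformal fields of $\RR^n$ are affine. After a translation,
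$$
X=c\,(x+Ax)\,,\qquad A\ \hbox{ skew--symmetric},\qquad c=\varphi(0)>0\,.
$$

\subsection{Rotational Symmetry}
Rescaling $(g,X,\lambda)$ to $(\tau g,X/\tau,\lambda/\tau)$, we may assume $c=(n+2)a/2$. With $x=e^s\theta$, we now write
$$
g=e^{2u}\big(ds^2+g^{\SS^{n-1}}\big)\,,\qquad w=e^{(n-2)u/2}\,,\qquad Y=X/c=\partial_s+A\theta\,.
$$
Differential operators refer to the cylinder, on which $Y$ is Killing, and a bar denotes the average in $\theta$. With $b=(n-2)^2/4$ and $\kappa=\lambda/a$, equation~\eqref{Ysol} and the inequalities $R\geq0$, $\varphi>0$ read
\begin{equation}\label{cyl}
Y(w^p)+\kappa w^p=-\Delta w+bw\geq0\,,\qquad Y(w)>0\,.
\end{equation}
As $g$ is smooth at the origin, $w$ and its derivatives decay exponentially for $s\to-\infty$. The field $A\theta$ is divergence free on the sphere, so $\overline u$, $\overline w$ and $\overline{w^p}$ are increasing.

We measure the asymmetry of $w$ by a weighted form of the $L^1$ contraction principle for fast diffusion equations. For $e\in\SS^{n-1}$ let $\theta^e=\theta-2(e\cdot\theta)e$, and put
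$$
Z=w^p(s,\theta)-w^p(s,\theta^e)\,,\qquad z=w(s,\theta)-w(s,\theta^e)\,,
$$
$$
P(s)=\iint|Z|\,|e\cdot\theta|\,d\theta\,de\,,\qquad Q(s)=\iint|z|\,|e\cdot\theta|\,d\theta\,de\,,\qquad I(s)=\int_{-\infty}^sQ\,.
$$
Let $\widetilde Y=\partial_s+A\theta\cdot\nabla_\theta+Ae\cdot\nabla_e$. The map $(\theta,e)\mapsto\theta^e$ commutes with simultaneous rotations, so $\widetilde YZ+\kappa Z+\Delta z=bz$. As $Z$ and $z$ have the same sign, Kato's inequality gives, weakly,
$$
\widetilde Y|Z|+\kappa|Z|+\Delta|z|\,\geq\,b|z|\,.
$$
We integrate in $(\theta,e)$ against $|e\cdot\theta|$. The rotational terms drop out, by the invariance of this weight. On each hemisphere $\Delta_\theta|e\cdot\theta|=-(n-1)|e\cdot\theta|$, and $z=0$ on the equator. Since $b+n-1=n^2/4$, we obtain, in the sense of distributions,
\begin{equation}\label{kato}
P'+\kappa P+Q''\,\geq\,\tfrac{n^2}4\,Q\,.
\end{equation}
Here $P$ and $Q$ are locally Lipschitz, and $P$, $Q$, $Q'$ decay exponentially at $-\infty$.

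It suffices to prove that $Q\equiv0$. Indeed, $w$ then depends only on $s$, so that $Ax$ is Killing for $g$ and $c\,\partial_s$ is the gradient of $c\int_{-\infty}^se^{2u}$. We therefore suppose that $I>0$ for large $s$, and reach a contradiction with the help of three facts.

First, by~\eqref{ricci}, the inequality $\Ric(\partial_s,\partial_s)\geq0$ means $(n-1)u_{ss}+\Delta_\theta u+(n-2)|\nabla_\theta u|^2\leq0$. Averaging, and recalling that $\overline u'>0$, we get
\begin{equation}\label{angular}
\overline u''\leq0\,,\qquad\int_0^\infty\overline{|\nabla_\theta u|^2}\,ds<\infty\,.
\end{equation}

Second, let $k=\max\{-\kappa,0\}$. By~\eqref{cyl}, $e^{-ks/p}w(s,e^{sA}\theta)$ is nondecreasing in $s$. If its average has a finite limit $\ell$, its logarithm converges in $L^2(\SS^{n-1})$, and the limit is constant by~\eqref{angular}. Therefore
\begin{equation}\label{limit}
\ell=\lim_{s\to\infty}e^{-ks/p}\,\overline w<\infty\quad\Longrightarrow\quad w\leq\ell\,e^{ks/p}\ \hbox{ everywhere, and }\ P=o(e^{ks})\,.
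\end{equation}

Third, let $G=\overline{w^p}+\overline w'$, so that $\overline w^{\,p}\leq\overline{w^p}\leq G$. The average of~\eqref{cyl} is $G'=b\,\overline w-\kappa\,\overline{w^p}\leq b\,G^{1/p}+kG$. Hence
\begin{equation}\label{mean}
\big(G^{(p-1)/p}\big)'\,\leq\,\tfrac{p-1}p\,\big(b+k\,G^{(p-1)/p}\big)\,.
\end{equation}

\medskip

{\bf Case 1: $\lambda>0$.} The average of~\eqref{cyl} gives $\overline w''\leq b\,\overline w-\kappa\,\overline w^{\,p}$. If $\kappa\,\overline w^{\,p-1}>b$ somewhere, then $\overline w''$ stays below a negative constant from there on, contradicting $\overline w'>0$. So by~\eqref{limit} we have $\kappa w^{p-1}\leq b$ everywhere and $P\to0$. It follows that $\kappa P\leq pb\,Q=(\frac{n^2}4-1)Q$, and integrating~\eqref{kato} gives $P+Q'\geq I$. Thus $Q'$ eventually exceeds a positive constant. This is impossible, because $Q$ is bounded.

\medskip

{\bf Case 2: $\lambda<0$.} Here $k=-\kappa>0$, and $G=O(e^{ks})$ by~\eqref{mean}. So~\eqref{limit} applies. With $J=\int_{-\infty}^sP$ and $F=J+Q+kI$, it gives
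$$
I=O(e^{ks/p})\,,\qquad F=o(e^{ks})\,.
$$
Integrating~\eqref{kato}, we find $F'\geq kJ+kQ+\frac{n^2}4I$. Hence $F\to\infty$ and $F'\geq kF-k^2I$. Since $\min_\theta w\to\infty$, we have $Q=o(P)$, and so $I=o(F)$. Therefore $F\geq e^{(k-o(1))s}$, which makes $I/F$ integrable at $+\infty$. Integrating $(\log F)'\geq k-k^2I/F$, we see that $e^{-ks}F$ stays away from zero, a contradiction.

\medskip

{\bf Case 3: $\lambda=0$.} Put $m(s)=\big(\frac{n-2}p\,s\big)^{1/(p-1)}$. As $(p-1)b=n-2$, inequality~\eqref{mean} gives $\overline w\leq(1+o(1))\,m$. We claim that the same bound holds pointwise:
\begin{equation}\label{sup}
\max_\theta w(s,\theta)\leq(1+o(1))\,m(s)\qquad\hbox{as }s\to\infty\,.
\end{equation}

By Jensen's inequality, $e^{(n-2)\overline u/2}\leq\overline w$. So the concave, increasing function $\overline u$ is $O(\log s)$, and $\overline u'\to0$. By~\eqref{angular}, the functions $u_\sigma(s,\theta)=u(s+\sigma,\theta)-\overline u(\sigma)$ tend to zero in $L^2_{loc}$ as $\sigma\to\infty$. We improve this convergence by an argument modelled on Skoda's integrability theorem for plurisubharmonic functions.

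On $\RR^n\setminus\{0\}$ let $f=u_\sigma-\log|x|$, so that $e^{2f}|dx|^2$ has $\Ric\geq0$. In this paragraph derivatives are Euclidean. By~\eqref{ricci}, $(n-2)\nabla^2f(e,e)+\Delta f\leq0$ for all unit vectors $e$. Hence $\Delta f\leq0$ and, taking $e$ radial, the spherical means $\Phi(r)$ of $f$ about any point $x$ satisfy $(r\Phi')'\leq0$. This says that $r^{2-n}\int_{B_r(x)}|\Delta f|$ is nondecreasing in $r$. Moreover, as $\sigma\to\infty$, the measures $|\Delta f|$ converge weakly to the locally bounded density $\Delta\log|x|$. So, given $\eps>0$, each point is the center of a ball $\Omega$ such that, for $\sigma$ large,
$$
\int_{\Omega\cap B_r}|\Delta f|\,\leq\,\eps\,r^{n-2}\qquad\hbox{for all balls }B_r\,.
$$
By~\cite[Lemma~7.20]{gt}, the Newtonian potential $\mathcal N\geq0$ of ${\bf1}_\Omega|\Delta f|$ then satisfies $\int_\Omega e^{c(n)\mathcal N/\eps}\leq C$. The function $f-\mathcal N$ is harmonic and bounded in $L^1(\Omega)$, hence locally uniformly bounded. As $\eps$ is arbitrary, $e^{u_\sigma}\to1$ in $L^q_{loc}$ for every finite $q$. On the bands $\Sigma_\sigma=\{|s-\sigma|<1\}$ we deduce
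\begin{equation}\label{Lq}
\big\|\big(w/m(\sigma)-1\big)_+\big\|_{L^q(\Sigma_\sigma)}\longrightarrow0\qquad\hbox{for every }q<\infty\,.
\end{equation}

Now fix $\delta>0$, let $\Psi_\tau$ be the isometric flow of $Y$, and consider on $\Sigma_\sigma$ the function
$$
W=\frac1{\delta\sigma\,m(\sigma+\delta\sigma)}\int_0^{\delta\sigma}w\circ\Psi_\tau\,d\tau\,,\qquad\hbox{which solves}\qquad-\Delta W+bW=\frac{w^p\circ\Psi_{\delta\sigma}-w^p}{\delta\sigma\,m(\sigma+\delta\sigma)}\,.
$$
By~\eqref{Lq}, $(W-1)_+\to0$ in $L^q(\Sigma_\sigma)$. The right side of the equation is bounded in $L^q(\Sigma_\sigma)$, because $m^{p-1}$ is linear. Taking $q>n$, interior estimates bound $W$ in $C^1$ on a smaller band, uniformly in $\sigma$. Hence $\max_\theta W(\sigma,\theta)\leq1+o(1)$. Since $Y(w)>0$, we have $w\leq m(\sigma+\delta\sigma)W$. Letting $\sigma\to\infty$ and then $\delta\to0$ proves~\eqref{sup}.

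Since $(n-2)(n+2)<n^2$, we can choose $\alpha>n-2$ and $\beta>\frac{n+2}4$ with $\alpha\beta<\frac{n^2}4$. By~\eqref{sup}, $P\leq\alpha sQ$ for large $s$. Integrating~\eqref{kato} gives $P+Q'\geq\frac{n^2}4I$. So $y=Q/I=(\log I)'\geq0$ satisfies, for almost every large $s$,
$$
y'\,\geq\,\tfrac{n^2}4-\alpha s\,y-y^2\,.
$$
For large $s$, the right side exceeds a fixed positive constant wherever $y\leq\beta/s$. Therefore $y\geq\beta/s$ eventually, and $I$ grows at least like $s^\beta$. On the other hand $Q=O(m)=O(s^{(n-2)/4})$, so $I=O(s^{(n+2)/4})$. This contradiction finishes the proof of Theorem~\ref{teoY}. \qed

\end{document}
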